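\documentclass[preprint]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator\h{\mathsf{H}}
\DeclareMathOperator\q{\mathsf{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\begin{frontmatter}

\title{Bounds for Partial Spreads of $\h(3,q^2)$ from Bogomolov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the size of partial spreads of Hermitian polar spaces and of partial
ovoids of elliptic quadrics.

For $p$ prime, a partial spread of $\h(3,p^2)$ has fewer than
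$\frac72(p^2-1)$ elements. This is the correct order of magnitude; the best
earlier bound was $(p^3+p+2)/2$. For every prime power $q=p^t$ we obtain the
bound $q^{5/2}+(q+1)/2$, and for odd $t$ the bound
$\frac72(q^2-1)p^{(t-1)/2}$. The $p$-rank bound of Ihringer, Sin and Xiang for
$\h(2d-1,q^2)$, $d>2$ even, is also sharpened.

As a consequence, a partial ovoid of $\q^-(2n+1,p)$, $n\geq2$, has fewer than
$\frac72p^n$ points, and the exponent $n$ cannot be lowered.
\end{abstract}

\end{frontmatter}

\section{Introduction}

How many pairwise skew lines can lie on a Hermitian surface over $\bbF_{q^2}$?
The known constructions have order $q^2$, while for prime $q$ the known upper
bounds have order $q^3$. In this paper we close this gap for primes and narrow
it for all other prime powers.

Let $q=p^t$ with $p$ prime. The \emph{Hermitian polar space} $\h(2d-1,q^2)$
consists of the subspaces of $\bbF_{q^2}^{2d}$ on which a given non-degenerate
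Hermitian form vanishes. Those of dimension $d$ are its \emph{generators}, and
a \emph{partial spread} is a family of generators any two of which meet
trivially. For odd $d$ the maximum size of a partial spread is $q^d+1$
\cite{Vanhove,ACE}, so only even $d$ is considered here. Write $c_d(p)$ for the
coefficient of $x^{d(p-1)}$ in $(1+x+\dots+x^{p-1})^{2d}$.

\begin{theorem}\label{thm_main}
  Let $q=p^t$, let $d$ be even, and let $Y$ be a partial spread of
  $\h(2d-1,q^2)$.
  \begin{enumerate}[(a)]
    \item If $d=2$, then $|Y|\,(|Y|-q-1)\leq(q^2-1)(q^3+1)$. In particular,
      $|Y|<q^{5/2}+(q+1)/2$.
    \item If $d=2$ and $t$ is odd, then $|Y|<\frac72(q^2-1)\,p^{(t-1)/2}$.
      In particular, $|Y|<\frac72(q^2-1)$ if $q$ is prime.
    \item If $d>2$, then $|Y|\leq c_d(p)^t+1$.
  \end{enumerate}
\end{theorem}

For $d=2$ two general bounds were known. De Beule, Klein, Metsch and Storme
\cite{DKMS1} proved $|Y|\leq(q^3+q+2)/2$. Ihringer, Sin and Xiang \cite{ISX}
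proved $|Y|\leq((2p^3+p)/3)^t+1$, and $|Y|\leq19^t$ for $p=3$. Part (a) is
better than both for every $q\geq4$. It also has a smaller exponent in every
characteristic, since the smallest exponent given by \cite{ISX} is
$\log_26>2.58$. The table compares the bounds in the first open cases; for odd
$q$ see also the recent summary in \cite[Section 4]{MZ}.
\[
\begin{array}{l|ccccccc}
 q & 7 & 8 & 9 & 11 & 13 & 16 & 17\\ \hline
 \text{earlier bounds} & 176 & 217 & 361 & 672 & 1106 & 1297 & 2466\\
 \text{Theorem \ref{thm_main}} & 132 & 184 & 246 & 405 & 587 & 1030 & 1007
\end{array}
\]
For odd $q$ there are partial spreads of size about $\frac32q^2$
\cite{ACE,Coolsaet}. Hence the largest partial spread of $\h(3,p^2)$ has size
$\Theta(p^2)$. We do not determine the order of magnitude when $q$ is not prime.

Part (c) is a much simpler observation. The bound in \cite{ISX} has
$(p^{2d}+p)/(p+1)$ in place of $c_d(p)$, and this number is larger. For $d=4$
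and $p=2$, for example, $86^t+1$ is replaced by $70^t+1$.

Our second result concerns the elliptic quadric $\q^-(2n+1,q)$. A
\emph{partial ovoid} of it is a set of points no two of which are joined by a
line of the quadric.

\begin{theorem}\label{thm_ovoid}
  Let $n\geq2$ and $q=p^t$. A partial ovoid of $\q^-(2n+1,q)$ has fewer than
  $\frac72q^np^{\lfloor t/2\rfloor}$ points. If $p\equiv\pm3\pmod 8$, then
  $\q^-(2n+1,p)$ has a partial ovoid with at least $(p/(2n+1))^n$ points.
\end{theorem}

For fixed $n$ and prime $q$ the earlier bound \cite{DKMS2} has order $q^{n+1}$.

The main results are proved by treating the generators of $\h(3,q^2)$ as lines
on an algebraic surface. Let $k$ be the algebraic closure of $\bbF_p$, let
$V=k^4$, and let
\[
  X\colon\ x_0^{q+1}+x_1^{q+1}+x_2^{q+1}+x_3^{q+1}=0
\]
be the Hermitian surface in $\bbP^3$ over $k$. It is smooth. Let $H$ be the
class of a plane section. Everything rests on the following property of $X$.

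\begin{lemma}\label{lem_key}
  If a line bundle $\cL$ on $X$ admits a nonzero map to $\Omega^1_X$, then
  $\cL\cdot H\leq-(q+1)$.
\end{lemma}
\begin{proof}
  Let $\cT$ be the kernel of the map $V\otimes\cO_X\to\cO_X(qH)$,
  $y\mapsto\sum x_i^qy_i$. Its fibre $\cT_x$ is the subspace of $V$ defining the
  tangent plane at $x$, and $\cT/\cO_X(-H)=T_X(-H)$. So we have a nonzero map
  $\varphi\colon\cT\to\cL^{-1}(-H)$. Choose a point $x$ and a vector
  $y\in\cT_x$ with $\varphi_x(y)\neq0$ and $\langle y\rangle\notin X$.

  The points $x'\in X$ with $y\in\cT_{x'}$ form the section $C$ of $X$ by the
  plane $\sum y_i^{1/q}x_i'=0$. As $\langle y\rangle\notin X$, this plane is not
  tangent to $X$, so $C$ is smooth and irreducible. The constant vector $y$ is
  a section of $\cT|_C$, and $\varphi(y)$ is a nonzero section of
  $\cL^{-1}(-H)|_C$. Hence $-\cL\cdot H-H^2\geq0$.
\end{proof}

The model for our approach is Miyaoka's theorem \cite{Miyaoka} that a smooth
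complex surface of degree $e\geq4$ in $\bbP^3$ contains at most $2e(e-2)$
disjoint lines. That theorem fails for $X$: it would give $96$ for $q=7$, where
a partial spread of size $98$ exists (see \cite{Coolsaet,MZ}). We use
Bogomolov's instability theorem \cite{Bogomolov} instead. By
Lemma~\ref{lem_key} it holds on $X$ without a correction term, and it produces
a rational vector field tangent to most lines of a large partial spread. The
Hodge index theorem then gives part (a). For part (b) we show that this vector
field has a first integral which is constant to high order at one point of
most of these lines, and that there is no room for so many such points.

\section{Vector Bundles on the Hermitian Surface}

Let $Y$ be a partial spread of $\h(3,q^2)$, viewed as a set of disjoint lines
on $X$. We use the same letter for a line and for the corresponding subspace of
$V$. Put
\[
  N=|Y|,\qquad D=\sum_{L\in Y}L,\qquad m=q^2-1.
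\]
The standard formulas for a smooth surface of degree $q+1$ give
\[
  K_X=(q-3)H,\quad H^2=q+1,\quad L^2=1-q,\quad c_2(X)=(q+1)(q^2-2q+3).
\]
We use twice the fact that a line bundle with a regular connection on a smooth
projective curve has degree divisible by $p$. This follows by applying the
residue theorem to the logarithmic derivative of a rational section.

Let $F$ be the absolute Frobenius morphism. A bundle $\cE$ of rank two is
\emph{unstable} if it has a line subsheaf $\cM$ with
$(2\cM-c_1(\cE))\cdot H>0$. We need Bogomolov's inequality in the following
form: \emph{if $c_1(\cE)^2>4c_2(\cE)$, then $(F^j)^*\cE$ is unstable for some
$j\geq0$} (see \cite{SB} or \cite[Theorem 3.2]{Langer}). The descent argument
in the next proof is the one used by Shepherd-Barron \cite{SB}.

\begin{lemma}\label{lem_bog}
  Let $\cE$ be a bundle of rank two on $X$ with
  $\delta=c_1(\cE)^2-4c_2(\cE)>0$. Then there are a divisor $A$ and a section
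  of $\cE(A)$ with finitely many zeros such that $\Lambda=-2A-c_1(\cE)$
  satisfies $\Lambda\cdot H>0$ and $\Lambda^2\geq\delta$.
\end{lemma}
\begin{proof}
  Take $j$ minimal with $(F^j)^*\cE$ unstable. Let $\cM$ be a saturated
  destabilizing line subsheaf, and let $\cM'$ be the double dual of the
  quotient. Suppose $j\geq1$. The canonical connection of a Frobenius pullback
  induces an $\cO_X$-linear map $\cM\to\cM'\otimes\Omega^1_X$. As
  $(\cM-\cM')\cdot H>0$, this map is zero by Lemma~\ref{lem_key}. By Cartier
  descent $\cM$ is then the pullback of a subsheaf which destabilizes
  $(F^{j-1})^*\cE$, a contradiction. So $j=0$. Write $\cM=\cO_X(-A)$. The
  corresponding section of $\cE(A)$ has finitely many zeros, so
  $\Lambda^2-\delta=4c_2(\cE(A))\geq0$.
\end{proof}

From now on $\cE=T_X(-\log D)$ is the bundle of vector fields tangent to all
lines of $Y$. Since the lines are disjoint, there is an exact sequence
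$0\to\cE\to T_X\to\cO_D(D)\to0$. It gives $c_1(\cE)=-K_X-D$ and
$c_2(\cE)=c_2(X)-2N$. Therefore
\begin{equation}\label{eq_delta}
\begin{split}
  \delta&=(q+3)N-(q+1)(3q^2-2q+3)\\
        &=(q-1)(N-3m)+4(N-q^2-q).
\end{split}
\end{equation}

\begin{lemma}\label{lem_degrees}
  If $\cE(A)$ has a section with finitely many zeros, then
  $A\cdot H\geq(q-2)(q+1)$, and $A\cdot L\geq-1$ for all $L\in Y$.
\end{lemma}
\begin{proof}
  As $\cE\subset T_X\cong\Omega^1_X(-K_X)$, the first claim is
  Lemma~\ref{lem_key} for $\cO_X(K_X-A)$.

  For the second, consider $0\to\cO_L\to\cE|_L\to T_L\to0$. The section is not
  identically zero on $L$. If $A\cdot L\leq-2$, its image in $T_L(A)$ is
  nonzero, so $A\cdot L=-2$ and the sequence splits. Local sections of $\cE|_L$
  act by differentiation on the conormal bundle $I_L/I_L^2$, so a splitting
  defines a connection on this bundle. But its degree $q-1$ is not divisible
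  by $p$.
\end{proof}

\section{Vector Fields Tangent to a Partial Spread}

The next result says that the vector field supplied by Lemma~\ref{lem_bog} has
almost the smallest degree allowed by Lemma~\ref{lem_degrees}.

\begin{prop}\label{prop_field}
  Suppose that $\delta>0$, and let $A$ be as in Lemma~\ref{lem_bog}. Put
  $e_L=A\cdot L+1\geq0$ for $L\in Y$, and
  \[
    \nu=A\cdot H-(q-2)(q+1)+\frac1{q-1}\sum_{L\in Y}e_L.
  \]
  Then $0\leq\nu<(N-m)/2$ and
  \begin{equation}\label{eq_hodge}
    (q-1)(N-m-2\nu)^2\geq(N+m)\,\delta.
  \end{equation}
\end{prop}
\begin{proof}
  Lemma~\ref{lem_degrees} gives $\nu\geq0$. Let $P=(q-1)H+D$. Then $P\cdot L=0$
  for $L\in Y$, and $P^2=(q-1)(N+m)$. For $\Lambda=K_X+D-2A$ we have
  $\Lambda\cdot L=-2e_L$, and hence
  \[
    \Lambda\cdot P=(q-1)(N-m-2\nu).
  \]
  Both $\Lambda$ and $P$ have positive square and positive degree. By the Hodge
  index theorem, $\Lambda\cdot P>0$ and
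  $(\Lambda\cdot P)^2\geq\Lambda^2P^2\geq\delta P^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main} (a)}

We have $(q-1)(N-m)^2\geq(N+m)\delta$. This is trivial if $\delta\leq0$, and
otherwise it follows from Proposition~\ref{prop_field}. By \eqref{eq_delta},
\[
  (q-1)(N-m)^2-(N+m)\delta=4\bigl((q^2-1)(q^3+1)-N(N-q-1)\bigr).
\]
This proves the first inequality. The second follows by completing the square.
\qed

\subsection{Proof of Theorem~\ref{thm_main} (b)}

Put $r=p^{(t-1)/2}$ and $\rho=pr$, so that $q=r\rho$. The reader interested
only in prime $q$ may take $r=1$ and $\rho=p$.

For $q=2$ the claim follows from (a). For $q\geq3$, part (a) gives
$N<\frac32m\sqrt q$, which is less than $\frac72mr$ if $p\leq5$. So let
$p\geq7$, and suppose for a contradiction that
\[
  N\geq\tfrac72mr.
\]
By \eqref{eq_delta}, $\delta>(q-1)(N-3m)>0$. Thus \eqref{eq_hodge} yields
$\nu(N-m-\nu)<m^2$. The left side increases with $\nu$ on $[0,(N-m)/2]$ and is
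at least $m^2$ at $\nu=m/(2r)$. Hence
\begin{equation}\label{eq_nu}
  \nu<\frac m{2r}.
\end{equation}

Regard the section of $\cE(A)$ as a section of $T_X(A)$. The only curves on
which it can vanish are lines of $Y$, and since $T_X(-D)\subset\cE$ it vanishes
on them to order at most one. Let $Y'$ be the set of these lines. Dividing by
their equation gives a section $\theta$ of $T_X(A_0)$, where
$A_0=A-\sum_{L\in Y'}L$. The zero set $Z$ of $\theta$ is finite, and $\theta$
is tangent to every line of $Y\setminus Y'$. Put $B=A_0+H$ and write
$B\cdot H=m+\nu_0$. By Lemma~\ref{lem_key}, applied to $\cO_X(K_X-A_0)$, we have
$\nu_0\geq0$. Moreover
\begin{equation}\label{eq_split}
  \nu=\nu_0+|Y'|+\frac1{q-1}\sum_{L\in Y}e_L,\qquad
  B\cdot L=e_L\quad(L\in Y\setminus Y').
\end{equation}
In particular $B\cdot H<\frac32m$.

Every point of $X$ has two nonzero coordinates. So, up to permuting
coordinates, we may work in the chart $x_0=1$, $x_3\neq0$, in which $u=x_1$ and
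$v=x_2$ are \'etale coordinates. Put $\bx=(1,u,v,x_3)$. Then $\cT$ has the basis
\[
  \bx,\qquad \bx_u=(0,1,0,-(u/x_3)^q),\qquad \bx_v=(0,0,1,-(v/x_3)^q).
\]
The entries of $\bx_u$ and $\bx_v$ are $q$-th powers, so their derivatives
vanish. After trivializing $\cO_X(A_0)$ locally we write
$\theta=a\partial_u+b\partial_v$. Let $S$ be the span of $\bx$ and $\theta\bx$.
It is a subbundle of $\cT$ outside $Z$, and it equals $L$ along each line
$L\in Y\setminus Y'$.

We first show that $\theta$ has no curvature, by the classical method of
bounding invariant lines by an inflection divisor (see \cite{Pereira}).

\begin{lemma}\label{lem_flat}
  We have $a\,\theta(b)=b\,\theta(a)$.
\end{lemma}
\begin{proof}
  The expression
  \[
    \bx\wedge\theta\bx\wedge\theta^2\bx
    =\bigl(a\,\theta(b)-b\,\theta(a)\bigr)\,\bx\wedge\bx_u\wedge\bx_v
  \]
  is multiplied by $c^3$ when $\bx$ or $\theta$ is multiplied by a function $c$.
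  As $\det\cT=\cO_X(-qH)$, it defines a section of $\cO_X(3B-qH)$. This section
  vanishes on each $L\in Y\setminus Y'$, where all three vectors lie in $L$. If
  it is nonzero, then
  \[
    N-|Y'|\leq3(m+\nu_0)-q(q+1)<2m+3\nu_0.
  \]
  So $N<2m+3\nu<\frac72m$, a contradiction.
\end{proof}

Geometrically, the lines $S$ are now tangent to an envelope. The next lemma
constructs the point of contact.

\begin{lemma}\label{lem_focal}
  There is a section $z=(z_0,\dots,z_3)$ of $\cT(B)$ which is given locally by
  $\bz=\theta\bx-\mu\bx$ with $\mu$ regular, and which satisfies
  \begin{equation}\label{eq_dz}
    d\bz=\alpha\,\bz+\gamma\,\bx
  \end{equation}
  for regular $1$-forms $\alpha,\gamma$ with $\gamma(\theta)=0$. Moreover $p$
  divides $B\cdot L$ for every line $L$ on $X$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem_flat}, $(\theta a,\theta b)=\lambda\,(a,b)$ for a function
  $\lambda$ which is regular outside $Z$, and hence regular. So $(a,b)^\top$ is
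  an eigenvector with eigenvalue $\lambda$ of the Jacobian matrix $J$ of
  $(a,b)$. Let $\mu=\operatorname{tr}J-\lambda$ be the other eigenvalue. Outside
  $Z$ the columns of $J-\mu I$ are multiples of $(a,b)^\top$. Therefore both
  partial derivatives of $\bz=\theta\bx-\mu\bx$ lie in $S$.

  This property determines $\mu$, since $\bx_u$ and $\bx_v$ do not both lie in
  $S$. Consequently $\bz$ is multiplied by $c$ when $\bx$ or $\theta$ is, and the
  vectors $\bz$ define a section $z$ of $\cT(B)$. Outside $Z$ the vectors
  $\bx,\bz$ are a basis of $S$, which gives \eqref{eq_dz} there. The forms
  $\alpha$ and $\gamma$ extend over the finite set $Z$.

  Applying $d$ to \eqref{eq_dz} and reducing modulo $\bx$ gives
  $\gamma\wedge du=a\,d\alpha$ and $\gamma\wedge dv=b\,d\alpha$. Hence
  $\gamma\wedge(b\,du-a\,dv)=0$, that is, $\gamma(\theta)=0$. Finally,
  replacing $\bz$ by $c\bz$ replaces $\alpha$ by $\alpha+dc/c$. So the forms
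  $-\alpha$ define a connection on $\cO_X(B)$, and $p$ divides $B\cdot L$.
\end{proof}

The zeros of $z$ lie in $Z$, so $B$ is nef. The six Pl\"ucker coordinates of
$\bx\wedge\bz=\bx\wedge\theta\bx$ are sections of $\cO_X(B+H)$ whose common zero
set is $Z$.

Let $Y_0$ be the set of lines $L\in Y\setminus Y'$ with $e_L=0$, and let
$N_0=|Y_0|$. All other lines of $Y\setminus Y'$ have $e_L\geq p$. Since
$(q-1)/p<r^2$, \eqref{eq_split} and \eqref{eq_nu} give
$N-N_0\leq r^2\nu<mr/2$. Thus
\begin{equation}\label{eq_N0}
  N_0>3mr.
\end{equation}
For $L\in Y_0$ the bundle $\cO_L(B)$ is trivial, so $z|_L$ is a constant nonzero
vector of $L$. It spans a point $x_L\in L$, and $x_L\in Z$. The points $x_L$
are distinct because the lines are disjoint.

The rational map defined by $z$ is not constant, as $\sum x_i^qz_i=0$ and $X$
lies in no plane. Let $p^j$ be the largest power of $p$ such that all ratios of
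the $z_i$ are $p^j$-th powers in $k(X)$. Since $z$ has finitely many zeros, we
can write $B=p^jB'$ and $z_i=w_i^{p^j}$ for sections $w_i$ of $\cO_X(B')$. Some
ratio of the $w_i$ has nonzero differential, and the map defined by $w$ is
constant on each line of $Y_0$.

We next measure how nearly constant a function is along the lines $S$. The
equation of $X$ vanishes at $\bx+\tau\,\theta\bx$ modulo $\tau^q$. So the
substitution $\bx\mapsto\bx+\tau\,\theta\bx$ defines a $k$-algebra homomorphism
\[
  \psi_\tau\colon k(X)\to k(X)[\tau]/(\tau^q),
\]
which takes regular functions to polynomials with regular coefficients
wherever $\bx$ and $\theta$ are regular. The \emph{order} of $g\in k(X)$ is the
largest $l\leq q$ with $\psi_\tau(g)\equiv g\pmod{\tau^l}$. Changing the chart,
and replacing $\theta$ by $c\theta$, only replaces $\tau$ by a series
$c\tau+O(\tau^2)$. Hence the order is well defined. A function $g$ has order at
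least $2$ if and only if $\theta g=0$.

\begin{lemma}\label{lem_order}
  All ratios of the $w_i$ have order at least $\rho$.
\end{lemma}
\begin{proof}
  We begin with a degree count. Let $G_0,G_1,\dots$ be sections of a line bundle
  $\cO_X(G)$ with finitely many common zeros, defining a map which is constant
  on each line of $Y_0$. Suppose that the least order of their ratios is $l<q$.
  In local trivializations, the coefficient of $\tau^l$ in
  $G_{i'}\psi_\tau(G_i)-G_i\psi_\tau(G_{i'})$ defines a global section of
  $\cO_X(2G+lA_0)$, which is nonzero for some $i,i'$. This section vanishes on
  every $L\in Y_0$, because $\bx+\tau\,\theta\bx$ lies in $L$ when $\bx$ does.
  Therefore
  \begin{equation}\label{eq_count}
    N_0\leq(2G+lA_0)\cdot H.
  \end{equation}

  We may assume $a\neq0$ and rescale $\theta$ by a rational function so that
  $\theta=\partial_u+\sigma\partial_v$. The slope $\sigma$ is a ratio of two
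  Pl\"ucker coordinates. Since $\psi_\tau$ fixes $\bx_u$ and $\bx_v$,
  \[
    \psi_\tau(\bx\wedge\theta\bx)=(\bx+\tau\,\theta\bx)\wedge
    \bigl(\theta\bx+(\psi_\tau(\sigma)-\sigma)\bx_v\bigr).
  \]
  So the least order of a ratio of Pl\"ucker coordinates is the order of
  $\sigma$.

  Let $l$ be the least order among $\sigma$ and the ratios of the $w_i$, and
  suppose that $l<\rho$. Modulo $(\tau,\tau')^{l+1}$ the homomorphisms
  $\psi_{\tau'}\circ\psi_\tau$ and $\psi_{\tau+\tau'}$ agree on $u$, and also on
  $v$ because $\sigma$ has order at least $l$. Both lift the identity and $k(X)$
  is separable over $k(u,v)$, so they agree on $k(X)$. Evaluating them at a
  function of order exactly $l$ gives $(\tau+\tau')^l=\tau^l+\tau'^{\,l}$. Hence
  $l$ is a power of $p$, and so $l\leq r$.

  Suppose $r>1$. Apply \eqref{eq_count} with $G=B+H$ or $G=B'$, according to
  where the order $l$ is attained. In both cases
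  \[
    N_0\leq(2B+2H+rA_0)\cdot H\leq(r+2)\,B\cdot H<3mr,
  \]
  contradicting \eqref{eq_N0}.

  Suppose $r=1$, so that $l=1$. By Lemma~\ref{lem_flat}, $\theta\sigma=0$, so
  some ratio of the $w_i$ has order $1$. By Lemma~\ref{lem_focal},
  $\theta\bz=\alpha(\theta)\bz$, so no ratio of the $z_i$ has order $1$. Thus
  $j\geq1$, and \eqref{eq_count} with $G=B'$ gives
  $N_0\leq(1+2/p)\,B\cdot H<3m$. This again contradicts \eqref{eq_N0}.
\end{proof}

\begin{lemma}\label{lem_mult}
  There is an effective divisor in the class $2B'-B+(q-2)H$ which has
  multiplicity at least $\rho-2$ at $x_L$ for every $L\in Y_0$.
\end{lemma}
\begin{proof}
  Choose $i,i'$ such that $\eta=w_{i'}\,dw_i-w_i\,dw_{i'}$ is a nonzero section
  of $\Omega^1_X(2B')$. By Lemma~\ref{lem_order}, $\eta(\theta)=0$. The form
  $\omega=b\,du-a\,dv$ is a section of $\Omega^1_X(A_0-K_X)$ with finitely many
  zeros. Hence $\eta=h\,\omega$ for a nonzero section $h$ of
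  $\cO_X(2B'-A_0+K_X)$. The divisor of $h$ lies in the stated class.

  Fix $L\in Y_0$. Take a chart as above containing $x_L$, translate $u,v$ so
  that they vanish at $x_L$, and let $\fm=(u,v)$. As $z$ is nonzero at $x_L$ and
  spans this point, we can choose the local trivialization so that $z_0=1$.
  Then $\bz=\bx+\theta\bx$, and $\theta$ vanishes at $x_L$. The zeroth
  coordinate of \eqref{eq_dz} reads $\alpha+\gamma=0$, so
  $d\bz=\alpha\,\theta\bx$ vanishes at $x_L$. It follows that
  \[
    a\equiv-u,\qquad b\equiv-v\pmod{\fm^2}.
  \]

  Now let $g$ be a nonconstant function of order at least $\rho$ which is
  regular at $x_L$. Let $g_s$ be the lowest homogeneous part of the expansion of
  $g-g(x_L)$, of degree $s\geq1$. Comparing terms of degree $s$ in
  $g(u+\tau a,v+\tau b)\equiv g(u,v)\pmod{\tau^\rho}$ gives
  $(1-\tau)^s\equiv1\pmod{\tau^\rho}$. So $\rho$ divides $s$, and
  $g-g(x_L)\in\fm^\rho$. Apply this to $w_i/w_0$ and $w_{i'}/w_0$. We find that
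  the coefficients of $\eta$ lie in $\fm^{\rho-1}$. As $a\notin\fm^2$, it follows
  that $h\in\fm^{\rho-2}$.
\end{proof}

A general linear combination of the Pl\"ucker coordinates defines a curve in the
class $B+H$. This curve passes through every $x_L$ and has no component in
common with the divisor of Lemma~\ref{lem_mult}. Intersecting the two, and using
that $B$ is nef, we get
\[
\begin{split}
  (\rho-2)N_0&\leq\bigl(B+(q-2)H\bigr)\cdot(B+H)\\
  &=B^2+(q-1)\,B\cdot H+(q-2)(q+1).
\end{split}
\]
The divisor $P_0=(q-1)H+\sum_{L\in Y_0}L$ satisfies $P_0^2=(q-1)(N_0+m)$ and
$B\cdot P_0=(q-1)\,B\cdot H$. The Hodge index theorem therefore gives
\[
  B^2\leq\frac{(q-1)(B\cdot H)^2}{N_0+m}<\frac9{16}(q-1)m.
\]
Altogether,
\[
  (\rho-2)N_0<\Bigl(\frac9{16}+\frac32\Bigr)(q-1)m+m<\frac{33}{16}\,qm.
\]
On the other hand, \eqref{eq_N0} and $\rho\geq7$ give
$(\rho-2)N_0>3(1-2/\rho)\,qm\geq\frac{15}7qm$. Since
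$\frac{15}7>\frac{33}{16}$, this is the desired contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm_main} (c)}

We follow the $p$-rank method of \cite{ISX}. The rank estimate is essentially
known from the study of incidence matrices of subspaces \cite{Sin}, and the
identity \eqref{eq_glynn} goes back to Glynn \cite{Glynn}.

Let $R=k[x_1,\dots,x_{2d}]/(x_1^p,\dots,x_{2d}^p)$. Its homogeneous part of
degree $d(p-1)$ has dimension $c_d(p)$. The group $\mathrm{GL}_{2d}(k)$ acts on
the one-dimensional top degree of $R$ by a power of the determinant, and scalar
matrices show that this power is $p-1$. Hence, for all linear forms $l_i$,
\begin{equation}\label{eq_glynn}
  (l_1\cdots l_{2d})^{p-1}
  =\det(l_1,\dots,l_{2d})^{p-1}\,(x_1\cdots x_{2d})^{p-1}\quad\text{in }R.
\end{equation}

In suitable coordinates one element of $Y$ is the row space of $(0\mid I)$, and
the others are row spaces of matrices $(I\mid M)$ with $M$ Hermitian. For
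$L,L'\in Y$ let $\Delta_{LL'}$ be the determinant formed by the rows of the two
matrices. Then $\Delta_{LL'}\in\bbF_q$, and $\Delta_{LL'}=0$ if and only if
$L=L'$.

View the rows belonging to $L$ as linear forms, and let $\pi_L\in R$ be the
$(p-1)$-th power of their product. By \eqref{eq_glynn}, the product
$\pi_L\pi_{L'}$ determines $\Delta_{LL'}^{p-1}$ bilinearly. So the matrix
$(\Delta_{LL'}^{p-1})$ has rank at most $c_d(p)$. The matrix
$(\Delta_{LL'}^{q-1})$ is the entrywise product of $t$ Frobenius twists of it,
and thus has rank at most $c_d(p)^t$. It has zeros on the diagonal and ones
elsewhere, so its rank is at least $|Y|-1$.
\qed

\subsection{Proof of Theorem~\ref{thm_ovoid}}

Let $\mu_n$ be the largest size of a partial ovoid of $\q^-(2n+1,q)$. The
quadrangle $\q^-(5,q)$ is dual to $\h(3,q^2)$, so
$\mu_2<\frac72q^2p^{\lfloor t/2\rfloor}$ by Theorem~\ref{thm_main} (a) and (b).

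For $n\geq3$ we use a standard count (compare \cite{DKMS2}). Let $O$ be a
partial ovoid, let $y\in O$, and let $s$ be the number of points of
$\q^-(2n-1,q)$. There are $qs$ points $x\neq y$ collinear with $y$, and each
point of $O\setminus\{y\}$ is collinear with $s$ of them. For each such $x$ the
set $O\cap x^\perp$ projects injectively onto a partial ovoid of $x^\perp/x$.
Hence $(|O|-1)s\leq qs(\mu_{n-1}-1)$. So $\mu_n\leq q\mu_{n-1}$, and the upper
bound follows.

If $p\equiv\pm3\pmod8$, then $2$ is a non-square modulo $p$. So for one
$\epsilon\in\{1,2\}$ the form $Q=x_1^2+\dots+x_{2n-1}^2+\epsilon x_{2n}^2$ is
elliptic over $\bbF_p$. Consider the integer vectors $x$ with
$0\leq x_i<\sqrt{p/(2n+1)}$ for all $i$. There are at least $(p/(2n+1))^n$ of
them, and any two distinct ones satisfy $0<Q(x-x')<p$. Therefore the points
$(1,x,-Q(x))$ form a partial ovoid of the elliptic quadric
$x_0x_{2n+1}+Q=0$.
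\qed

\section{Final Remarks}

It is natural to ask whether partial spreads of $\h(3,q^2)$ have size $O(q^2)$
for every $q$. We have proved this only for primes. In the proof of part (b),
a partial spread of size about $q^2r$ makes $w$ constant to order $pr$, and this
in turn bounds its size by about $q^3/(pr)$. The two estimates meet at $q^2$
only when $t=1$.

We do not know the best constant for primes. For the bundle $\cE$ one has
$3c_2-c_1^2=(q+1)(2q^2-N)$, so the logarithmic Miyaoka--Yau inequality, if it
were valid here, would give $|Y|\leq2q^2$. The partial spread of size $98$ for
$q=7$ would attain this bound.

For even $d>2$ the generators are no longer divisors on the Hermitian variety,
and our geometric argument does not apply. In particular, the exponent $2d-1$
for prime $q$ is not improved. We also make no improvement to the bound of
\cite{ISX} for partial ovoids of the Ree-Tits octagon.

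\begin{thebibliography}{99}

\bibitem{ACE} A. Aguglia, A. Cossidente, G. L. Ebert, Complete spans on
Hermitian varieties, Des. Codes Cryptogr. 29 (2003) 7--15.

\bibitem{Bogomolov} F. A. Bogomolov, Holomorphic tensors and vector bundles on
projective varieties, Math. USSR Izv. 13 (1979) 499--555.

\bibitem{Coolsaet} K. Coolsaet, Some large partial ovoids of $Q^-(5,q)$, for odd
$q$, Des. Codes Cryptogr. 72 (2014) 119--128.

\bibitem{DKMS1} J. De Beule, A. Klein, K. Metsch, L. Storme, Partial ovoids and
partial spreads in Hermitian polar spaces, Des. Codes Cryptogr. 47 (2008)
21--34.

\bibitem{DKMS2} J. De Beule, A. Klein, K. Metsch, L. Storme, Partial ovoids and
partial spreads in symplectic and orthogonal polar spaces, European J. Combin.
29 (2008) 1280--1297.

\bibitem{Glynn} D. G. Glynn, The modular counterparts of Cayley's
hyperdeterminants, Bull. Austral. Math. Soc. 57 (1998) 479--492.

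\bibitem{ISX} F. Ihringer, P. Sin, Q. Xiang, New bounds for partial spreads of
$H(2d-1,q^2)$ and partial ovoids of the Ree-Tits octagon, J. Combin. Theory
Ser. A 153 (2018) 46--53; arXiv:1604.06172.

\bibitem{Langer} A. Langer, Semistable sheaves in positive characteristic, Ann.
of Math. 159 (2004) 251--276.

\bibitem{MZ} M. Messia, F. Zullo, Non-additive symmetric rank-metric codes,
arXiv:2610.18061 (2026).

\bibitem{Miyaoka} Y. Miyaoka, The maximal number of quotient singularities on
surfaces with given numerical invariants, Math. Ann. 268 (1984) 159--171.

\bibitem{Pereira} J. V. Pereira, Vector fields, invariant varieties and linear
systems, Ann. Inst. Fourier 51 (2001) 1385--1405.

\bibitem{SB} N. I. Shepherd-Barron, Unstable vector bundles and linear systems
on surfaces in characteristic $p$, Invent. Math. 106 (1991) 243--262.

\bibitem{Sin} P. Sin, The $p$-rank of the incidence matrix of intersecting
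linear subspaces, Des. Codes Cryptogr. 31 (2004) 213--220.

\bibitem{Vanhove} F. Vanhove, The maximum size of a partial spread in
$H(4n+1,q^2)$ is $q^{2n+1}+1$, Electron. J. Combin. 16 (2009), Note 13.

\end{thebibliography}

\end{document}
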